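\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\DeclareMathOperator{\tp}{\mathsf{tp}}
\DeclareMathOperator{\tpc}{\mathsf{tpc}}
\DeclareMathOperator{\pwc}{\mathsf{wc}}
\newcommand{\NP}{\mathsf{NP}}

\title{Menger's Theorem for Any Number of Temporal Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a temporal graph, each edge can be used only at prescribed times. A \emph{temporal vertex} is a vertex at one particular time, and two temporal $s,t$-paths are \emph{disjoint} if they share no internal temporal vertex. Ibiapina, Lopes, Marino and Silva proved that if the maximum number of disjoint paths is~1, then one temporal vertex meets all the paths. We extend their theorem to every number of paths: if the maximum is $k\ge 1$, then $k-1$ vertices together with one temporal vertex meet all the paths. This is best possible for every $k\ge 2$, since $k-2$ vertices together with any bounded number of temporal vertices may not suffice. In particular, a temporal graph with only two disjoint paths can require arbitrarily large temporal vertex cuts. We also show that deciding whether three disjoint paths exist is $\NP$-complete, which answers a question of the same authors. All the results hold for strict and non-strict paths, in directed and undirected temporal graphs.
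\end{abstract}

\section{Introduction}

Temporal graphs model networks whose connections change over time. Consider agents that travel through such a network from a common origin $s$ to a common destination $t$, and that must never be at the same place at the same time. This is a basic form of multi-agent path finding~\cite{KMMNZ,KMZ}. In a static graph, Menger's Theorem~\cite{Menger} says that the number of agents that can be routed disjointly equals the number of vertices needed to separate $s$ from $t$.

In a temporal graph, it matters whether an agent may return to a vertex that it has left. If it may, the agents follow \emph{walks}, and Menger's Theorem carries over through the static expansion of the graph~\cite{MMS,ILMS}. If it may not, they follow \emph{paths}. A single walk can always be turned into a path by waiting at a vertex instead of leaving and coming back. With several agents this fails, because another agent may need the vertex in the meantime. In this paper we determine what remains of Menger's Theorem for paths.

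\paragraph*{Problem definition.}
We follow the notation of Ibiapina, Lopes, Marino and Silva~\cite{ILMS}; formal definitions are in Section~\ref{sec:defs}. For non-adjacent vertices $s$ and $t$:
\begin{itemize}
\item $\tp(s,t)$ is the maximum number of temporal $s,t$-paths that pairwise share no temporal vertex;
\item $\tpc(s,t)$ is the minimum number of temporal vertices that meet all temporal $s,t$-paths; and
\item $\pwc(s,t)$ is the minimum number of vertices that meet all temporal $s,t$-paths.
\end{itemize}
The two kinds of cut can be mixed. An \emph{$(a,b)$-cut} consists of at most $a$ vertices and at most $b$ temporal vertices that together meet all temporal $s,t$-paths. Replacing a temporal vertex by its vertex preserves a cut, so a cut theorem is stronger when it uses fewer whole vertices. The graph may be directed or not, and the times along a path may be required to increase strictly or not. We call these choices the \emph{four models}.

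\paragraph*{Our results and related works.}
The main theorem of~\cite{ILMS} states that $\tp(s,t)=1$ if and only if $\tpc(s,t)=1$. That paper also gives an example with $\tp(s,t)=2$ and $\tpc(s,t)=3$, and parallel copies of it with the same ratio $3/2$. To our knowledge, no bound on $\tpc(s,t)$ or $\pwc(s,t)$ in terms of $\tp(s,t)$ has been proved or ruled out for $\tp(s,t)\ge2$. Table~\ref{tab:results} compares this with our results.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
 & Known from~\cite{ILMS} & This paper (all four models)\\
\hline\hline
$\tp=k$ gives a $(k-1,1)$-cut & for $k=1$ & for every $k\ge1$ (Thm.~\ref{thm:menger})\\
\hline
$\tp=k$ may leave no $(k-2,h)$-cut & for $k=h=2$ & for all $k\ge2$, $h\ge 1$ (Thm.~\ref{thm:optimal})\\
\hline
Possible triples $(\pwc,\tp,\tpc)$ & & all determined (Cor.~\ref{cor:triples})\\
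\hline
Deciding $\tp\ge k$, for fixed $k\ge3$ & $\NP$-c, directed non-strict & $\NP$-c (Thm.~\ref{thm:hard})\\
\hline
\end{tabular}
\caption{Summary of the results. ``$\NP$-c'' stands for ``$\NP$-complete''.}
\label{tab:results}
\end{table}

Our main result, Theorem~\ref{thm:menger}, is the following.
\begin{quote}
\emph{If $\tp(s,t)=k\ge 1$, then $k-1$ vertices and one temporal vertex meet all temporal $s,t$-paths.}
\end{quote}
The case $k=1$ is the theorem of~\cite{ILMS}, of which we obtain a new proof. For general $k$ it gives
\[
\pwc(s,t)\le \tp(s,t)\le \tpc(s,t).
\]
Thus, whenever $k$ vertices are needed to separate $s$ from $t$, there are $k$ disjoint temporal paths.

The theorem cannot be improved. A cut needs at least $k$ elements in a static graph with $k$ disjoint paths, and Theorem~\ref{thm:optimal} shows that not even one of the $k-1$ vertices can be traded for a bounded number of temporal vertices. For $k=2$, this says that $\tpc(s,t)$ is unbounded when $\tp(s,t)=2$. So there is no approximate Menger's Theorem for temporal vertex cuts, with any bounding function.

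The same construction settles a complexity problem. Two disjoint paths can be found in polynomial time~\cite{ILMS}. For fixed $k\ge3$, hardness was stated there only for the directed non-strict model.\footnote{The reduction given there appears to need a repair. In its notation, the paths $(s,1,w_{2,1},2,t)$ and $(s,2,w_{1,2},3,t)$ are disjoint from the path obtained from an $x_1,y_1$-path, so three paths can exist without a full linkage. Our proofs do not rely on it.} The strict directed case is asked in~\cite[Question~2]{ILMS}, and the undirected case is also left open. Theorem~\ref{thm:hard} shows that, in all four models, it is $\NP$-hard even to distinguish $\tp(s,t)\le2$ from $\tp(s,t)\ge k$.

\paragraph*{Further related work.}
If the paths must not share a vertex even at different times, Menger's Theorem fails, as shown by Berman~\cite{Berman} and by Kempe, Kleinberg and Kumar~\cite{KKK}. Computing $\pwc(s,t)$ is $\NP$-hard~\cite{ZFMN}. Our negative result resembles the failure of the weak coarse Menger conjecture in static graphs, due to Nguyen, Scott and Seymour~\cite{NSS}, which also occurs at three paths. The constructions are different.

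We borrow several tools. The fixed-point step in Section~\ref{sec:positive} is the classical existence argument for variational inequalities~\cite{HS}, familiar from traffic equilibria~\cite{Smith}. A grid that forces paths to cross is a standard obstacle to integral flows~\cite{GVY}, and placing a two-path instance at each crossing is an idea of Guruswami et al.~\cite{GKRSY}. The instance that we place there adapts a reduction of Klobas et al.~\cite{KMMNZ}. Subdividing edges to control direction and time also appears in~\cite{KMMNZ,ILMS}.

\paragraph*{Structure of the paper.}
Section~\ref{sec:defs} contains the definitions and two translations between temporal graphs and static digraphs. Section~\ref{sec:negative} contains the constructions and the hardness proof. Section~\ref{sec:positive} proves the main theorem, and its proof can be read directly after Section~\ref{sec:expansion}. We end with open questions.

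\section{Definitions and preliminary results}\label{sec:defs}

We write $[n]=\{1,\dots,n\}$. A \emph{temporal (directed) graph} with \emph{lifetime} $\tau$ is a pair $\mathcal G=(G,\lambda)$, where $G$ is a finite (directed) graph and $\lambda(e)\subseteq[\tau]$ for each edge $e$. Throughout, $s$ and $t$ are distinct non-adjacent vertices. A \emph{temporal vertex} is a pair $(v,i)$ with $v\in V(G)\setminus\{s,t\}$ and $i\in[\tau]$.

Let $\gamma=0$ in the non-strict models and $\gamma=1$ in the strict ones. A \emph{temporal $s,t$-path} is a sequence
\[
P=(s=v_0,i_1,v_1,i_2,\dots,i_p,v_p=t)
\]
in which the vertices are distinct, $i_j\in\lambda(v_{j-1}v_j)$ for $j\in[p]$, and $i_j+\gamma\le i_{j+1}$ for $j\in[p-1]$. It \emph{contains} the temporal vertices $(v_j,i)$ with $j\in[p-1]$ and $i_j+\gamma\le i\le i_{j+1}$. In particular, the times at which $P$ is at a given vertex form an interval. Two paths are \emph{disjoint} if no temporal vertex is contained in both.

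An \emph{$(a,b)$-cut} is a pair $(U,Z)$, where $U\subseteq V(G)\setminus\{s,t\}$ has size at most $a$ and $Z$ is a set of at most $b$ temporal vertices, such that every temporal $s,t$-path passes through a vertex of $U$ or contains an element of $Z$. So $\pwc(s,t)$ is the least $a$ for which there is an $(a,0)$-cut, and $\tpc(s,t)$ is the least $b$ for which there is a $(0,b)$-cut.

\subsection{The static expansion and its loops}\label{sec:expansion}

Replacing each undirected edge by two opposite arcs with the same labels does not change the temporal paths. So assume here that $G$ is directed. We use the following version $D$ of the static expansion. Its nodes include $s$ and $t$, and the rest is built as follows.
\begin{itemize}
\item For each temporal vertex $(v,i)$ there are two nodes, joined by the \emph{unit arc} $(v,i)^-\to(v,i)^+$. For $i<\tau$ there is also an arc $(v,i)^+\to(v,i+1)^-$. For a fixed $v$ these arcs form a directed path, the \emph{column} of $v$.
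\item For each arc $uv$ of $G$ with $u\ne t$ and $v\ne s$, and each $i\in\lambda(uv)$, there is a new node $m$ with arcs $(u,i)^+\to m\to(v,i+\gamma)^-$. Here $(s,i)^+$ means $s$, and $(t,i+\gamma)^-$ means $t$. We omit $m$ if $v\neq t$ and $i+\gamma>\tau$. The first arc is an \emph{exit arc at $u$} if $u\ne s$, and the second is an \emph{entry arc at $v$} if $v\neq t$.
\end{itemize}
Unit arcs have capacity 1, and all other arcs have infinite capacity. Every temporal $s,t$-path gives a directed $s,t$-path of $D$, called its \emph{trace}. The unit arcs of the trace are those of the temporal vertices that the path contains.

A \emph{loop at $v$} is a directed path of $D$ that starts with an exit arc from a node $(v,i)^+$ and ends with an entry arc into a node $(v,j)^-$, where $j>i$.

\begin{lemma}\label{lem:trace}
Every directed $s,t$-path of $D$ that has no loop as a subpath is the trace of a temporal $s,t$-path.
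\end{lemma}
\begin{proof}
A directed $s,t$-path that enters each column at most once is a trace. Otherwise, it leaves some column at $(v,i)^+$ and later enters it at $(v,j)^-$. Time never decreases in $D$, so $j\ge i$. The path has already visited $(v,i)^-$, so $j\ne i$. Hence it contains a loop.
\end{proof}

\subsection{Reduction from layouts to temporal graphs}

We describe our examples without time labels. A \emph{layout} is an acyclic digraph $H$ with a source $s$, a sink $t$ and no arc $st$, whose other nodes are partitioned into directed paths called \emph{tracks}. Two nodes of a track may be joined only by an arc of that track. In our constructions, every node that is not explicitly put in a track is a track by itself.

A directed path is \emph{legal} if it meets each track in a subpath or not at all. A \emph{route} is a legal $s,t$-path, and two routes are \emph{disjoint} if they share only $s$ and $t$. An \emph{$(a,b)$-cut} of $H$ consists of at most $a$ tracks and at most $b$ nodes other than $s,t$ that together meet all routes. We define $\tp$, $\tpc$ and $\pwc$ for layouts accordingly. One should think of a track as a vertex, and of its nodes as that vertex at different times.

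\begin{lemma}\label{lem:layout}
Given a layout $H$ and any of the four models, we can build in polynomial time a temporal graph $\mathcal G$ with the same value of $\tp(s,t)$, such that for all $a$ and $b$, $\mathcal G$ has an $(a,b)$-cut if and only if $H$ does.
\end{lemma}
\begin{proof}
Let $T\colon V(H)\to[|V(H)|]$ be a topological order. The vertices of $\mathcal G$ are $s$, $t$, one vertex for each track, and a vertex $w_e$ for each arc $e$ that is not in a track. Write $\bar x$ for the vertex of the track of $x$, with $\bar s=s$ and $\bar t=t$. For each such arc $e=xy$, add the edge $\bar xw_e$ with label $3T(x)+1$ and the edge $w_e\bar y$ with label $3T(y)-1$. In the directed models, orient both from $\bar x$ towards $\bar y$.

Since $3T(x)+1<3T(y)-1$, in every model a path can cross $w_e$ from $\bar x$ to $\bar y$, and only in this direction. Suppose that a path reaches the vertex of a track through an arc with head $y$. It can leave through an arc with tail $y'$ if and only if $3T(y)-1+\gamma\le 3T(y')+1$, that is, if and only if $T(y)\le T(y')$. So the temporal $s,t$-paths correspond bijectively to the routes. The path just considered contains $(\bar y,i)$ exactly when
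\[
3T(y)-1+\gamma\le i\le 3T(y')+1 .
\]
This has two consequences.
\begin{enumerate}
\item A route contains a node $x\notin\{s,t\}$ if and only if its path contains $(\bar x,3T(x))$.
\item If a temporal vertex $z$ lies on some path, then there is a node $x\notin\{s,t\}$ that lies on the route of every path containing $z$. For $z=(w_e,i)$, take an end of $e$ other than $s$ and $t$. For $z=(\bar y,i)$, take the first node $x$ on the track of $y$ with $3T(x)+1\ge i$.
\end{enumerate}
Hence two routes are disjoint if and only if their paths are. By the first item, cuts of $H$ give cuts of $\mathcal G$. For the converse, use the second item, and replace each vertex $w_e$ in the cut by the track of an end of $e$ other than $s$ and $t$.
\end{proof}

\section{Negative results}\label{sec:negative}

All the results of this section come from one gadget, in which a single track prevents paths from switching direction in a grid.

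\subsection{Stages and sweeps}

A \emph{junction} is an acyclic digraph $J$, partitioned into tracks as above, with two entries $p_1,p_2$ and two exits $q_1,q_2$. It is \emph{blocking} if every legal $p_1,q_1$-path intersects every legal $p_2,q_2$-path. The \emph{trivial junction} is a single node playing all four roles, and it is blocking.

Let $1<j<n$. The \emph{stage} $S(n,j,J)$ has \emph{inputs} $a_1,\dots,a_n$, \emph{outputs} $b_1,\dots,b_n$, a track
\[
X=x_n\to x_{n-1}\to\dots\to x_1,
\]
and a copy $J_{i,i'}$ of $J$ for each pair with $n\ge i>j>i'\ge1$. These copies form the \emph{grid}. The remaining arcs form $n$ \emph{wires} (see Figure~\ref{fig:stage}):
\begin{align*}
\text{\emph{high} wire } i>j:&\qquad a_i\to x_i\to J_{i,j-1}\to\dots\to J_{i,1}\to b_i,\\
\text{wire } j:&\qquad a_j\to x_j\to b_j,\\
\text{\emph{low} wire } i<j:&\qquad a_i\to J_{n,i}\to\dots\to J_{j+1,i}\to x_i\to b_i.
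\end{align*}
A high wire enters each of its junctions at $p_1$ and leaves at $q_1$. A low wire uses $p_2$ and $q_2$. The stage is acyclic, as seen from the following order: the inputs, $x_n,\dots,x_j$, the junctions in decreasing lexicographic order, $x_{j-1},\dots,x_1$, the outputs.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.6,yscale=1.1,>=latex,
  nd/.style={circle,draw,inner sep=1pt,font=\small},
  tr/.style={circle,draw,fill=black!15,inner sep=1pt,font=\small},
  jn/.style={rectangle,draw,inner sep=3pt,font=\small}]
\node[tr] (x5) at (0,2) {$x_5$};
\node[tr] (x4) at (0,1) {$x_4$};
\node[tr] (x3) at (0,0) {$x_3$};
\node[tr] (x2) at (1,0) {$x_2$};
\node[tr] (x1) at (2,0) {$x_1$};
\node[jn] (j52) at (1,2) {$J_{5,2}$};
\node[jn] (j51) at (2,2) {$J_{5,1}$};
\node[jn] (j42) at (1,1) {$J_{4,2}$};
\node[jn] (j41) at (2,1) {$J_{4,1}$};
\node[nd] (a5) at (-1,2) {$a_5$};
\node[nd] (a4) at (-1,1) {$a_4$};
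\node[nd] (a3) at (-1,0) {$a_3$};
\node[nd] (a2) at (1,3) {$a_2$};
\node[nd] (a1) at (2,3) {$a_1$};
\node[nd] (b5) at (3,2) {$b_5$};
\node[nd] (b4) at (3,1) {$b_4$};
\node[nd] (b3) at (0,-1) {$b_3$};
\node[nd] (b2) at (1,-1) {$b_2$};
\node[nd] (b1) at (2,-1) {$b_1$};
\foreach \u/\v in {a5/x5,x5/j52,j52/j51,j51/b5,a4/x4,x4/j42,j42/j41,j41/b4,
  a3/x3,x3/b3,a2/j52,j52/j42,j42/x2,x2/b2,a1/j51,j51/j41,j41/x1,x1/b1}
  \draw[->] (\u)--(\v);
\foreach \u/\v in {x5/x4,x4/x3,x3/x2,x2/x1}
  \draw[->,very thick] (\u)--(\v);
\end{tikzpicture}
\caption{The stage $S(5,3,J)$. The grey nodes form the track $X$. A legal path cannot enter the grid from the left and leave it at the bottom, since it would return to $X$.}
\label{fig:stage}
\end{figure}

\begin{lemma}\label{lem:stage}
Let $J$ be blocking, and consider a family of node-disjoint legal paths from inputs to outputs of $S(n,j,J)$. Then at most one of them starts at an index at least $j$, or at most one of them ends at an index at most $j$.
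\end{lemma}
\begin{proof}
A path that starts at an index at least $j$ has its second node among $x_n,\dots,x_j$. A path that ends at an index at most $j$ has its penultimate node among $x_j,\dots,x_1$. A legal path that does both therefore contains $x_j$.

Suppose that the lemma fails. Only one path of the family can contain $x_j$. So some path $P$ starts at an index at least $j$ and avoids $x_j$, and some path $Q$ ends at an index at most $j$ and avoids $x_j$. By the previous paragraph, $P$ starts and ends at indices greater than $j$, and $Q$ starts and ends at indices less than $j$. Thus $P$ enters and leaves the grid on high wires, while $Q$ enters and leaves it on low wires.

List the high and low wires as $(j+1,\dots,n,\,j-1,\dots,1)$, and process the junctions in decreasing lexicographic order. When $J_{i,i'}$ is processed, wire $i$ immediately precedes wire $i'$ in the list, and we swap them. At the end, all low wires precede all high wires. Between two steps, each of $P$ and $Q$ is on an arc of some wire, and these two wires are different. Initially the wire of $P$ precedes the wire of $Q$, and at the end it follows it. Each step involves only two consecutive places of the list. So the order can change only at a junction that both paths traverse, each staying on its own wire. This is impossible in a blocking junction.
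\end{proof}

For $n\ge3$, the \emph{sweep} $\Sigma(n,J)$ is the layout obtained by concatenating the stages
\[
S(n,2,J),\ S(n,3,J),\ \dots,\ S(n,n-1,J).
\]
The output $b_i$ of each stage is identified with the input $a_i$ of the next. We join $s$ to all inputs of the first stage, and all outputs of the last stage to $t$. Each stage has its own track $X$. We write $\Sigma(n)$ when $J$ is trivial.

\begin{lemma}\label{lem:sweep}
If $J$ is blocking, then $\Sigma(n,J)$ does not have three disjoint routes.
\end{lemma}
\begin{proof}
Suppose that it does. We show by induction on $j$ that at most one of the three routes leaves $S(n,j,J)$ at an index at most $j$. At most one route enters this stage at an index less than $j$. For $j=2$ this holds because there is only one such input, and for $j>2$ it is the induction hypothesis. So at least two routes enter at an index at least $j$, and Lemma~\ref{lem:stage} gives the claim.

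Hence at most one route leaves the last stage at an index at most $n-1$. At most one leaves it at index $n$, a contradiction.
\end{proof}

\subsection{Vertices cannot be traded for temporal vertices}

In $\Sigma(n)$, following wire $i$ through all the stages gives a route $W_i$, because it meets each track in at most one node. Every node other than $s$ and $t$ lies on at most two of $W_1,\dots,W_n$. Therefore
\begin{equation}\label{eq:sweep}
\Sigma(n)\text{ satisfies }\ \tp(s,t)\le 2\ \text{ and }\ \tpc(s,t)\ge n/2 .
\end{equation}
This already rules out any bound on $\tpc$ in terms of $\tp$. The next theorem extends it to every number of paths.

\begin{theorem}\label{thm:optimal}
Consider any of the four models. For all $k\ge2$ and $h\ge1$, there is a temporal graph with $\tp(s,t)=k$ that has no $(k-2,h)$-cut.
\end{theorem}
\begin{proof}
Fix $h$. By induction on $k$, we build a layout $H_k$ with at most $k$ disjoint routes and no $(k-2,h)$-cut. Lemma~\ref{lem:layout} then gives a temporal graph with $\tp(s,t)\le k$ and no $(k-2,h)$-cut. Equality follows from Theorem~\ref{thm:menger}, whose proof does not use this section.

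By~\eqref{eq:sweep}, we can take $H_2=\Sigma(2h+1)$. For $k\ge3$, let $m=2(h+k)$ and $j=m+1$. Take the stage $S(2m+1,j,J)$ with $J$ trivial, and two copies $H'$ and $H''$ of $H_{k-1}$. Connect them as follows.
\begin{itemize}
\item The source of $H'$ becomes $s$. Delete the sink of $H'$, and join each of its in-neighbours to all inputs of low wires. Join $s$ to all inputs of high wires.
\item The sink of $H''$ becomes $t$. Delete the source of $H''$, and join all outputs of high wires to each of its out-neighbours. Join all outputs of low wires to $t$.
\end{itemize}

Consider a family of disjoint routes of $H_k$. Those that enter the stage at an index less than $j$ give disjoint routes of $H'$, so there are at most $k-1$ of them. Likewise, at most $k-1$ leave the stage at an index greater than $j$. By Lemma~\ref{lem:stage}, the family has at most $k$ members.

Now let $U$ be a set of at most $k-2$ tracks and $Z$ a set of at most $h$ nodes. Call a node of the stage \emph{forbidden} if it belongs to $Z$ or forms a one-node track of $U$. There are fewer than $m/2$ forbidden nodes. For $i\in[m]$, the $i$-th \emph{hook} follows wire $i$ up to $J_{j+i,i}$ and then follows wire $j+i$. A hook goes from a low input to a high output and avoids $X$. Each node lies on at most two hooks. So some hook has no forbidden node, and the same holds for some low wire and for some high wire.

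If $X\in U$, then each of $H'$ and $H''$ contains at most $k-3$ tracks of $U$. By induction, each has a route that avoids $U$ and $Z$, and we join these two routes by the hook. If $X\notin U$, then one of $H'$ and $H''$ contains at most $k-3$ tracks of $U$, because $k\ge3$. We combine a route of $H'$ with the low wire, or the high wire with a route of $H''$. In all cases we get a route of $H_k$ that avoids $U$ and $Z$.
\end{proof}

\subsection{Hardness of finding three paths}

\begin{theorem}\label{thm:hard}
Consider any of the four models, and fix $k\ge3$. It is $\NP$-hard to distinguish temporal graphs with $\tp(s,t)\le2$ from those with $\tp(s,t)\ge k$. In particular, deciding whether $\tp(s,t)\ge k$ is $\NP$-complete.
\end{theorem}
\begin{proof}
Membership in $\NP$ is clear. Let $\phi$ be a 3-CNF formula with variables $y_1,\dots,y_\nu$ and clauses $C_1,\dots,C_\mu$. We build a junction $J_\phi$, following the idea of~\cite{KMMNZ}. It has nodes $u_0,\dots,u_{\nu+\mu}$ and, for each occurrence $o$ of a literal in $\phi$, a track $o^1\to o^2\to o^3$. Its other arcs are as follows.
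\begin{itemize}
\item For each $i\in[\nu]$ and each of the two literals of $y_i$, add a directed path from $u_{i-1}$ to $u_i$ whose internal nodes are the nodes $o^1$ of the occurrences of that literal.
\item Add a directed path $R$ whose nodes are all the nodes $o^2$.
\item For each $i\in[\mu]$ and each occurrence $o$ in $C_i$, add the arcs $u_{\nu+i-1}\to o^3\to u_{\nu+i}$.
\end{itemize}
This digraph is acyclic. Let $p_1=u_0$ and $q_1=u_{\nu+\mu}$, and let $p_2$ and $q_2$ be the first and last nodes of $R$.

A path that leaves $R$ cannot return to it, so $R$ is the only $p_2,q_2$-path, and it is legal. A $p_1,q_1$-path that avoids $R$ chooses one literal of each variable, and then one occurrence in each clause. Declare the chosen literals false. The path is legal if and only if it never uses both $o^1$ and $o^3$, that is, if and only if every chosen occurrence is true. Hence $J_\phi$ is blocking if and only if $\phi$ is unsatisfiable.

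If $\phi$ is unsatisfiable, then $\Sigma(k,J_\phi)$ has at most two disjoint routes, by Lemma~\ref{lem:sweep}. If $\phi$ is satisfiable, then the two wires of each junction can be continued through it by disjoint legal paths, and the $k$ wires give $k$ disjoint routes. Lemma~\ref{lem:layout} completes the reduction.
\end{proof}

\section{Positive Results}\label{sec:positive}

\subsection{Menger's Theorem for disjoint temporal paths, for every $k$}

\begin{theorem}\label{thm:menger}
Consider any of the four models. Let $\mathcal G$ be a temporal graph with non-adjacent vertices $s,t$, and let $k\ge1$. Then $\mathcal G$ has $k+1$ disjoint temporal $s,t$-paths or a $(k-1,1)$-cut. In particular, if $\tp(s,t)=k$, then $k-1$ vertices and one temporal vertex meet all temporal $s,t$-paths.
\end{theorem}

We first give the idea. A flow in the static expansion $D$ yields disjoint walks, and these are paths if the flow runs along no loop. Removing one loop may create others, so we treat all of them at once. We put tolls on the two ends of each loop in use, and find a flow that is cheapest for the tolls that it creates. If this flow still has a loop, then its dual potentials give cuts of $D$ made of at most $k$ unit arcs and some tolled arcs. Each of these tolled arcs is at a vertex that already owns one of the unit arcs, so $k$ vertices meet all paths. Comparing two of the cuts then lets us shrink one vertex to a temporal vertex.

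For the rest of this subsection, \emph{assume that $\mathcal G$ has no $(k-1,1)$-cut}. Let $F$ be the set of real-valued $s,t$-flows of value $k+1$ in $D$.

The set $F$ is nonempty. Otherwise, by the max-flow min-cut theorem, at most $k$ unit arcs would separate $s$ from $t$. They would give a $(0,k)$-cut, and hence a $(k-1,1)$-cut. Since $s$ and $t$ are non-adjacent, flow conservation bounds the flow on each arc by the flow on some unit arc. So $F$ is a compact convex set.

For $f\in F$, call a loop \emph{active} if $f$ is positive on all its arcs. Call an arc \emph{tolled} if it is the first or the last arc of an active loop. Every tolled arc is an exit arc or an entry arc, and it carries flow.

\begin{lemma}\label{lem:equilibrium}
There are a flow $f\in F$ and a function $\pi\colon V(D)\to\mathbb R$ such that every arc $xy$ of $D$ satisfies the following.
\begin{enumerate}
\item[\textup{(P1)}] If $f(xy)>0$, then $\pi(x)\le\pi(y)$. If $xy$ is tolled, then $\pi(x)<\pi(y)$.
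\item[\textup{(P2)}] If $\pi(x)<\pi(y)$, then $xy$ is tolled, or it is a unit arc with $f(xy)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $f\in F$ and an arc $e$, let
\[
c_f(e)=\sum_{L}\ \prod_{e'\in L}f(e'),
\]
where the sum is over the finitely many loops $L$ whose first or last arc is $e$. The vector $c_f$ is nonnegative and depends continuously on $f$. It is positive exactly on the tolled arcs.

Let $\Phi(f)$ be the point of $F$ closest to $f-c_f$ in Euclidean distance. The map $\Phi\colon F\to F$ is continuous, so by Brouwer's theorem it has a fixed point $f$. As $f$ is the projection of $f-c_f$ onto the convex set $F$, we have $\langle c_f,g-f\rangle\ge0$ for all $g\in F$. In other words, $f$ is a minimum-cost flow for the fixed costs $c_f$.

By the optimality conditions for minimum-cost flows (see~\cite[Chapter~9]{AMO}), there is a function $\pi$ with
\begin{align*}
\pi(y)-\pi(x)&\ge c_f(xy)\quad\text{if } f(xy)>0,\\
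\pi(y)-\pi(x)&\le c_f(xy)\quad\text{if $f(xy)$ is below the capacity of } xy.
\end{align*}
The first line gives (P1). The second gives (P2), since only unit arcs have finite capacity.
\end{proof}

Fix such $f$ and $\pi$. Our goal is to prove that no loop is active, so \emph{suppose that some loop is active}. Let $r_1<\dots<r_q$ be the values that $\pi$ takes on the tails of tolled arcs.

An arc $xy$ \emph{crosses} $r_\ell$ if $\pi(x)\le r_\ell<\pi(y)$. By (P1), each $r_\ell$ is crossed by a tolled arc. Similarly, an active loop from $x$ to $y$ \emph{spans} $r_\ell$ if $\pi(x)\le r_\ell<\pi(y)$. Since $\pi$ does not decrease along an active loop, the loop spans every value that one of its arcs crosses. Let $U_\ell$ be the set of vertices whose column has a unit arc crossing $r_\ell$.

\begin{lemma}\label{lem:level}
For each $\ell\in[q]$, the following hold.
\begin{enumerate}
\item[\textup{(a)}] $\pi(s)\le r_\ell<\pi(t)$.
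\item[\textup{(b)}] Every arc that crosses $r_\ell$ is a unit arc or a tolled arc at a vertex of $U_\ell$.
\item[\textup{(c)}] $|U_\ell|=k$, and for each $v\in U_\ell$ there is exactly one time $z_\ell(v)$ such that the unit arc of $(v,z_\ell(v))$ crosses $r_\ell$.
\item[\textup{(d)}] If an active loop from $(v,i)^+$ to $(v,j)^-$ spans $r_\ell$, then $v\in U_\ell$ and $i<z_\ell(v)<j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A=\{x:\pi(x)\le r_\ell\}$. By (P1), no flow enters $A$, and a positive amount leaves $A$ on a tolled arc. By flow conservation, $s\in A$, $t\notin A$, and exactly $k+1$ units of flow leave $A$. This proves (a). By (P2), each unit arc that crosses $r_\ell$ carries one unit. Since a tolled arc also carries flow out of $A$, \emph{at most $k$ unit arcs cross $r_\ell$}.

Suppose that an active loop from $(v,i)^+$ to $(v,j)^-$ spans $r_\ell$. The part of the column of $v$ between these two nodes starts in $A$ and ends outside $A$, so one of its arcs crosses $r_\ell$. Column arcs are never tolled, so by (P2) it is the unit arc of some $(v,z)$ with $i<z<j$. In particular, $v\in U_\ell$. Now, a tolled arc at $v$ that crosses $r_\ell$ belongs to an active loop at $v$ that spans $r_\ell$. Together with (P2), this proves (b).

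By (a) and (b), every temporal $s,t$-path passes through a vertex of $U_\ell$. There is no $(k-1,0)$-cut, so $|U_\ell|\ge k$. As at most $k$ unit arcs cross $r_\ell$, we get (c). The time $z$ in the previous paragraph must then be $z_\ell(v)$, which proves (d).
\end{proof}

Next we compare different levels.

\begin{lemma}\label{lem:next}
No tolled entry arc crosses $r_1$. If a tolled exit arc at $v$ crosses $r_\ell$, then $\ell<q$, $v\in U_{\ell+1}$, and $z_\ell(v)\le z_{\ell+1}(v)$.
\end{lemma}
\begin{proof}
Consider an active loop with first arc $xy$ and last arc $x'y'$. These are distinct tolled arcs, so (P1) gives
\[
\pi(x)<\pi(y)\le\pi(x')<\pi(y'),
\]
and both $\pi(x)$ and $\pi(x')$ are among $r_1,\dots,r_q$. Thus $\pi(x')>r_1$, and $x'y'$ does not cross $r_1$. This proves the first statement.

Now let $x=(v,i)^+$, and suppose that $xy$ crosses $r_\ell$. Then $\pi(x')>r_\ell$, so $\ell<q$ and $\pi(x')\ge r_{\ell+1}$. Hence the loop spans $r_{\ell+1}$. By Lemma~\ref{lem:level}(d), $v\in U_{\ell+1}$ and $i<z_{\ell+1}(v)$. The part of the column of $v$ from $x$ to $(v,z_{\ell+1}(v))^+$ starts at a value at most $r_\ell$ and ends at a value greater than $r_{\ell+1}$. So it has an arc that crosses $r_\ell$, and by Lemma~\ref{lem:level}(b) and (c) this is the unit arc of $(v,z_\ell(v))$. Therefore $z_\ell(v)\le z_{\ell+1}(v)$.
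\end{proof}

\begin{proof}[Final steps of the proof of Theorem~\ref{thm:menger}]
Let $p$ be the least index for which there is a vertex $v\in U_p$ such that no tolled exit arc at $v$ crosses $r_p$. This index exists, because $U_q\neq\emptyset$ and, by Lemma~\ref{lem:next}, no tolled exit arc crosses $r_q$. Fix such a vertex $v$.

For $\ell<p$, Lemma~\ref{lem:next} applies to every vertex of $U_\ell$. It gives $U_\ell\subseteq U_{\ell+1}$, and both sets have size $k$. So
\[
U_1=\dots=U_p=:U\qquad\text{and}\qquad z_1(v)\le\dots\le z_p(v).
\]

Let $P$ be a temporal $s,t$-path that avoids $U\setminus\{v\}$. We show that $P$ contains $(v,z_1(v))$. By Lemma~\ref{lem:level}(a) and (b), the trace of $P$ crosses each of $r_1$ and $r_p$ by a unit arc or a tolled arc at $v$.
\begin{itemize}
\item The arc crossing $r_1$ is not an entry arc, by Lemma~\ref{lem:next}. So it is the unit arc of $(v,z_1(v))$ or, by Lemma~\ref{lem:level}(d), an exit arc at an earlier time. Thus $P$ contains $(v,i)$ for some $i\le z_1(v)$.
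\item The arc crossing $r_p$ is not an exit arc, by the choice of $v$. So it is the unit arc of $(v,z_p(v))$ or, by Lemma~\ref{lem:level}(d), an entry arc at a later time. Thus $P$ contains $(v,j)$ for some $j\ge z_p(v)\ge z_1(v)$.
\end{itemize}
Since $P$ is a path, its times at $v$ form an interval, so $P$ contains $(v,z_1(v))$. Therefore $U\setminus\{v\}$ and $(v,z_1(v))$ form a $(k-1,1)$-cut, contrary to our assumption.

We conclude that no loop is active. The arcs on which $f$ is positive, with their original capacities, form a network that admits a flow of value $k+1$, and hence an integral one. So this network contains $k+1$ directed $s,t$-paths that pairwise share no unit arc. None of them contains a loop, since such a loop would be active. By Lemma~\ref{lem:trace}, they are the traces of $k+1$ disjoint temporal $s,t$-paths.
\end{proof}

\subsection{The possible values of the three parameters}

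We can now list all the relations that hold among $\pwc$, $\tp$ and $\tpc$.

\begin{corollary}\label{cor:triples}
Consider any of the four models. There is a temporal graph with
\[
(\pwc(s,t),\tp(s,t),\tpc(s,t))=(a,k,h)
\]
if and only if this triple is $(0,0,0)$, is $(1,1,1)$, or satisfies $1\le a\le k\le h$ and $k\ge2$.
\end{corollary}
\begin{proof}
The three parameters vanish together, and $k\le h$ is immediate. Theorem~\ref{thm:menger} gives $a\le k$, and it gives $h=1$ when $k=1$. So the conditions are necessary. For sufficiency, the first two triples are trivial, and for the others it is enough to build layouts, by Lemma~\ref{lem:layout}.

We first realize $(2,2,h)$ for $h\ge2$. Start from $\Sigma(n)$ with $n=2h$, where $\tpc\ge h$ by~\eqref{eq:sweep}. Delete the arcs from $s$ to the inputs $a_3,\dots,a_n$ one at a time. Each deletion lowers $\tpc$ by at most one, and in the end $\tpc\le2$. Stop when $\tpc=h$. The routes $W_1$ and $W_2$ survive and share no junction, so $\tp=2$. No single node is a cut, as $h\ge 2$. The track $X$ of a given stage is avoided by the route that follows wire 1 up to the junction $J_{n,1}$ of that stage and wire $n$ afterwards. So $\pwc\ge2$, and Theorem~\ref{thm:menger} gives $\pwc=2$.

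Adding a new node $w$ with arcs $s\to w\to t$ increases each parameter by one. This realizes $(k,k,h)$ for all $2\le k\le h$.

Finally, let $a<k$. Take a layout with the triple $(k-a+1,k-a+1,h-a+1)$. Subdivide every arc leaving $s$, and link the subdividing nodes into one new track, so that $\pwc$ becomes 1. Every new route contains an old route with its first arc subdivided, and every such subdivided route is a new route. It follows that $\tp$ is unchanged. So is $\tpc$, since a subdividing node in a cut can be replaced by the head of its arc. Adding $a-1$ nodes $w$ as above gives $(a,k,h)$.
\end{proof}

\section{Conclusion}

We have determined the best cut guaranteed by the absence of $k+1$ disjoint temporal $s,t$-paths: it has $k-1$ vertices and one temporal vertex. We close with three questions.

The proof of Theorem~\ref{thm:menger} uses Brouwer's theorem and does not give an efficient algorithm. Theorem~\ref{thm:hard} does not exclude one, because a graph can have both $k+1$ disjoint paths and a $(k-1,1)$-cut.

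\begin{question}
Given a temporal graph and $k$, can one find in polynomial time either $k+1$ disjoint temporal $s,t$-paths or a $(k-1,1)$-cut?
\end{question}

Our constructions use long lifetimes, and we have not tried to shorten them.

\begin{question}
How fast can $\tpc(s,t)$ grow with the lifetime when $\tp(s,t)=2$?
\end{question}

\begin{question}
In the undirected non-strict model, is deciding whether $\tp(s,t)\ge3$ still $\NP$-complete when the lifetime is bounded by a constant?
\end{question}

\end{document}
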